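\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\Ycal}{\mathcal Y}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\Sd}{\bm S}
\newcommand{\slt}{\mathfrak{sl}(3)}
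\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Diss}{Diss}
\DeclareMathOperator{\Slip}{Slip}

\begin{document}

\title[Crystal plasticity driven by dislocation fields]{Energetic solutions to large-strain crystal plasticity driven by dislocation fields, without mollification or hardening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that rate-independent large-strain plasticity of a periodic three-dimensional single crystal has energetic solutions on every bounded time interval when the energy consists only of the elastic energy and a local energy of the dislocation density. The model has no hardening, no full gradient of the plastic distortion, and no mollification of the slip. Dislocations move by pure glide, the usual slip systems of cubic crystals are covered, and the slip rate may be a singular measure. Jumps are subject to an energy barrier, without which global stability degenerates. The energy is invariant under relabelings of the material points and therefore bounds no norm of the plastic distortion. The main step is to show that this symmetry is the only obstruction to compactness: every smooth plastic distortion of bounded energy is the product of a field bounded in $W^{1,q}$ and the gradient of a diffeomorphism, and along a plastic flow the velocity of this diffeomorphism is controlled by the dissipation.
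\end{abstract}

\maketitle

\section{Introduction}

Metals deform plastically because dislocations glide through their lattice. A large-strain theory of this process has three classical ingredients: the multiplicative decomposition of the deformation gradient, the slip systems of the crystal, and an energy depending on the elastic distortion and the dislocation density~\cite{CG,Gurtin}. The existence theory has so far needed more. The basic result on quasistatic evolutions, by Mainik and Mielke~\cite{MaMi}, uses a hardening energy and the full gradient of the plastic distortion $P$. The dislocation density sees only $\curl P$, and in that case Mielke and M\"uller~\cite{MiMu} solved the time-discrete problem, under a polyconvexity hypothesis involving the dissipation distance. Evolutions with $\curl P=0$ are treated in~\cite{KMS}. We refer to~\cite{SV} for a recent account.

Hudson and Rindler~\cite{HR} proposed to make the motion of the dislocations the primary unknown, and Rindler~\cite{Rin} constructed energetic solutions to their model. There the slip is convolved with a fixed smooth profile in the reference configuration, so that the dissipation controls all derivatives of the increments of $P$. The dissipation includes a hardening factor, and the solutions are allowed to blow up in finite time. For dislocation fields, existence and a discrete-to-field limit were obtained at small strains in~\cite{BRT}. The recent large-strain model of~\cite{Rin26} rests on the hypothesis that $P$ is the product of a gradient and a field with small curl.

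Here we treat the local large-strain theory for dislocation fields and prove the existence of solutions up to any given time (Theorem~\ref{thm:main}). To our knowledge, this is the first time-continuous existence theorem in finite plasticity in which the energy of the dislocation density is the only regularizing term. We first describe the model and the argument.

\subsection*{Kinematics}
The crystal is periodic, with cell $\T=\R^3/\Z^3$, and is driven by a prescribed macroscopic deformation gradient $F(t)$. Its deformation is $F(t)y$, where $y-\id$ is periodic, and
\[ F(t)\nabla y=EP \]
defines the elastic distortion $E$. The points of $\T$ are merely labels. If $\chi$ is a diffeomorphism, then
\begin{equation}\label{eq:symmetry}
 (y,P)\qquad\text{and}\qquad \bigl(y\circ\chi,\,(P\circ\chi)\nabla\chi\bigr)
\end{equation}
describe the same lattice in space. The measure $\mu=\det P\dd x$ counts lattice sites.

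\subsection*{Dislocations and plastic flow}
The dislocation density in the lattice frame is the tensor of~\cite{CG},
\[ G=(\det P)^{-1}(\curl P)P^T . \]
If the labels are attached to material points, glide on slip systems with Burgers vectors $b_\kappa$ and normals $m_\kappa\perp b_\kappa$ gives
\begin{equation}\label{eq:classical}
 \partial_tP=LP,\qquad L=\sum_\kappa\gamma_\kappa\,b_\kappa\otimes m_\kappa .
\end{equation}
This is the flow equation of~\cite{HR,Rin} with the profile replaced by a Dirac mass and with glide imposed exactly. Without hardening, one has to expect that $L$ is a measure, as in small-strain perfect plasticity~\cite{DDM}. We therefore let the material move through the labels with a velocity $w$, which turns~\eqref{eq:classical} into
\begin{equation}\label{eq:flowintro}
 \partial_tP+\Lie_wP=LP,
\end{equation}
with $\Lie_w$ the Lie derivative of the rows of $P$. For smooth fields, \eqref{eq:classical} and~\eqref{eq:flowintro} are equivalent under a time-dependent relabeling~\eqref{eq:symmetry}. Both give the usual relation $\nabla v=\dot EE^{-1}+ELE^{-1}$ for the spatial velocity $v$, where the dot is the material derivative.

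\subsection*{Energy and dissipation}
These are
\[ \Ecal(t,y,P)=\int_\T W(E)+V(G)\dd\mu,\qquad \Diss=\int\!\!\int_\T R(L)\dd\mu\dd t . \]
Here $W$ is polyconvex and blows up under complete compression, $V$ is convex with growth of order $q>3$, and $R$ is the $1$-homogeneous cost of slip. Both functionals are invariant under~\eqref{eq:symmetry}.

\subsection*{Energetic solutions}
We follow~\cite{Rin} in testing stability with whole trajectories and in resolving jumps by a rescaling of time; see~\cite{MR} for the general energetic theory. A solution satisfies a global stability condition (S), the exact energy balance (E) between stable states, and the flow equation (P). The competing trajectories have to stay below an energy barrier $\gamma$, which can be any number above an a-priori bound for the stable states. This restriction resembles the auxiliary bound on the dislocation length in~\cite{Rin} and the $\eps$-stability of~\cite{Larsen}. Without it, a stable homogeneous crystal could carry no shear stress (Remark~\ref{rem:barrier}). The flow equation, the energy balance and the yield condition (Corollary~\ref{cor:schmid}) do not involve $\gamma$.

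\subsection*{Loss of coercivity}
Because of~\eqref{eq:symmetry}, the energy bounds no norm of $P$. Even if $P$ stayed bounded, a bound on its curl would give only weak convergence, which is not enough to pass to the limit in (S) or in the product $LP$.

We show that both difficulties disappear modulo relabeling. Theorem~\ref{thm:static} states that every smooth $P$ of bounded energy factors as
\begin{equation}\label{eq:helmholtz}
 P=(Q\circ\chi)\nabla\chi,\qquad \|Q\|_{W^{1,q}}+\|Q^{-1}\|_\infty\le K,
\end{equation}
where $\chi$ is a diffeomorphism and $K$ depends only on the energy. Thus a multiplicative Helmholtz decomposition, of the kind postulated in~\cite{Rin26}, follows from the energy bound, with no smallness assumption. The proof uses both parts of the energy. Theorem~\ref{thm:dynamic} gives such a factorization along a plastic flow, with the velocity $w$ of $\chi$ confined to a compact set of $L^{q'}$, $q'=q/(q-1)$. In the new labels the plastic distortions converge uniformly, and~\eqref{eq:flowintro} is preserved in the limit although $L$ is only a measure.

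\subsection*{Origin of the methods and scope}
The view of a dislocated body as a manifold with a coframe is classical; see~\cite{KM} for limits of such bodies. Theorem~\ref{thm:static} is modeled on Uhlenbeck's gauge theorem~\cite{Uhl} and on compactness by the harmonic radius~\cite{And}. For local coordinates adapted to vector fields with controlled commutators, see~\cite{SS}. In our setting neither a pointwise bound on $G$ nor a lower bound on the size of coordinate charts is given, and we extract the latter from the elastic energy. The smoothing of trajectories uses commutator estimates from~\cite{DL,CET}, and the treatment of the external power follows~\cite{FM}.

We do not treat boundaries, exponents $q\le3$, or the passage from lines to fields. We do not claim that $w$ generates a flow of material points. Hardening energies depending on $P$ break the symmetry~\eqref{eq:symmetry}, so the results of~\cite{MaMi,MiMu,Rin} are not special cases of ours.

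\subsection*{Outline of the paper}
Section~\ref{sc:prelim} collects notation and tools, and Section~\ref{sc:slips} introduces slip trajectories. The assumptions and the main theorem are in Section~\ref{sc:evol}. Section~\ref{sc:gauge} proves compactness modulo relabeling. Sections~\ref{sc:scheme} and~\ref{sc:proof} contain the time discretization and the limit passage.

\section{Notation and preliminaries}\label{sc:prelim}

\subsection{Plastic distortions and relabelings}
Fields on $\T$ are identified with periodic fields on $\R^3$. We fix $q\in(3,\infty)$ and put $\alpha:=1-3/q$, so that $W^{1,q}(\T)$ is an algebra embedded in $C^{0,\alpha}(\T)$. Matrices carry the Frobenius norm, $\slt$ denotes the trace-free matrices, and $\curl$ and $\times$ act on rows. Set
\[ \Zcal:=\Bigl\{P\in W^{1,q}(\T;\R^{3\times3}) : \det P>0,\ \int_\T\det P\dd x=1\Bigr\},\qquad \Ncal(P):=\|P\|_{W^{1,q}}+\|P^{-1}\|_\infty . \]
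The sets $\Zcal_K:=\{P\in\Zcal:\Ncal(P)\le K\}$ are compact with respect to uniform convergence.

With $P\in\Zcal$ we associate the density $\rho:=\det P$, the probability measure $\mu:=\rho\dd x$, the tensor $G$ defined by $\curl P=G\cof P$, and the vector fields $X_j:=\sum_a(P^{-1})_{aj}\partial_a$. These form the frame dual to the rows of $P$, viewed as $1$-forms. We write $X\varphi:=\nabla\varphi\,P^{-1}$ and $\Delta_P\varphi:=\dv_\mu\sum_j(X_j\varphi)X_j$, where $\dv_\mu:=\rho^{-1}\dv(\rho\,\cdot)$. For smooth $P$, the structure equations read
\begin{equation}\label{eq:structure}
 [X_j,X_k]=-\sum_{i,l}\epsilon_{jkl}G_{il}X_i,\qquad \dv_\mu X_j=\sum_{k,l}\epsilon_{jkl}G_{kl}.
\end{equation}

A \textbf{relabeling} is a smooth diffeomorphism $\chi$ of $\R^3$ with $\chi-\id$ periodic. Any smooth $\chi$ with $\chi-\id$ periodic and $\det\nabla\chi\ne0$ is a relabeling, since it is a proper local diffeomorphism; it preserves orientation because $\int_\T\det\nabla\chi=1$. We put $\chi^*P:=(P\circ\chi)\nabla\chi$ and $\chi_*:=(\chi^{-1})^*$. Under pullback, $\mu$ transforms as a volume form, the $X_j$ as vector fields, and the entries of $G$ as scalars. Note that
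\begin{equation}\label{eq:push}
 (\chi_*P)^{-1}=(X\chi)\circ\chi^{-1}.
\end{equation}

\subsection{Two estimates}
For a matrix field $U$, let $Y_j:=\sum_aU_{aj}\partial_a$, and for $v=(v_1,v_2,v_3)$ let
\[ \Acal_Uv:=\Bigl((Y_jv_k-Y_kv_j)_{j,k},\ \sum\nolimits_jY_jv_j\Bigr). \]
If $U=P^{-1}$, $\varphi$ is a scalar function, $c\in\R^3$ and $v=X\varphi-c$, then~\eqref{eq:structure} gives
\begin{equation}\label{eq:system}
 |\Acal_Uv|\le C|G|\,(|v|+|c|)+\Bigl|\dv_\mu\sum\nolimits_jv_jX_j\Bigr|.
\end{equation}
For $c=0$ the last term is $|\Delta_P\varphi|$.

\begin{lemma}\label{lem:divcurl}
On the unit ball $B_1$, let $|U|+|U^{-1}|+[U]_{C^{0,\alpha}}\le K$ and $\|b\|_q\le K$. If $v$ is smooth and $|\Acal_Uv|\le b|v|+f$, then
\[ \|v\|_{W^{1,q}(B_{1/2})}\le C(K)\bigl(\|f\|_{L^q(B_1)}+\|v\|_{L^2(B_1)}\bigr). \]
The same holds with both balls replaced by $\T$.
\end{lemma}

\begin{proof}
Take a cut-off $\zeta$ with support in $B_\delta(x_0)\subset B_1$ and $\zeta=1$ on $B_{\delta/2}(x_0)$. Put $k:=q/2$ and $u:=\zeta^kv$. In suitable linear coordinates, $\Acal_{U(x_0)}$ consists of the Euclidean curl and divergence. The Calder\'on--Zygmund inequality therefore gives
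\[ \|\nabla u\|_q\le C\delta^\alpha\|\nabla u\|_q+C\|u\|_\infty+C\|f\|_q+C_\delta\|\zeta^{k-1}v\|_q . \]
Moreover, $\|u\|_\infty\le C\delta^\alpha\|\nabla u\|_q$ and $\|\zeta^{k-1}v\|_q\le\|u\|_\infty^{1-1/k}\|v\|_2^{1/k}$. Fix $\delta=\delta(K)$ small and absorb the terms containing $u$ by Young's inequality. A covering argument finishes the proof.
\end{proof}

A subscript $\eps$ denotes spatial convolution with a standard mollifier $\eta_\eps\ge0$, and $[f,g]_\eps:=(fg)_\eps-f_\eps g_\eps$.

\begin{lemma}\label{lem:comm}
Let $(p,m)=(q',1)$ or $(p,m)=(\infty,q)$. For $f\in W^{1,q}(\T)$ and $g\in L^p(\T)$,
\[ \eps^{-1}\|[f,g]_\eps\|_m+\|\nabla[f,g]_\eps\|_m\le C\|\nabla f\|_q\sup_{|h|\le2\eps}\|g(\cdot+h)-g\|_p . \]
\end{lemma}

\begin{proof}
We have
\[ [f,g]_\eps(x)=\frac12\iint\eta_\eps(x-a)\eta_\eps(x-b)\,(f(a)-f(b))\,(g(a)-g(b))\dd a\dd b . \]
Differentiate the kernels, and use the inequalities of Minkowski and H\"older together with $\|f(\cdot+h)-f\|_q\le|h|\|\nabla f\|_q$.
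\end{proof}

\subsection{Homeomorphisms}
We use two known facts.

\begin{proposition}\label{prop:homeo}
Let $r>12$ and $y\in W^{1,r}_{\rm loc}(\R^3;\R^3)$, with $y-\id$ periodic, $\det\nabla y>0$ a.e., and $(\nabla y)^{-1}\in L^r_{\rm loc}$. Then $y$ is a homeomorphism of $\R^3$, its inverse belongs to $W^{1,r-3}_{\rm loc}$ and has gradient $(\nabla y)^{-1}\circ y^{-1}$, and the change-of-variables formula holds for $y$ and $y^{-1}$.
\end{proposition}

\begin{proof}
A non-constant $W^{1,3}_{\rm loc}$-map with distortion in $L^p_{\rm loc}$, $p>2$, is open and discrete~\cite{MV}. Here the distortion $|\nabla y|^3/\det\nabla y$ lies in $L^{r/6}_{\rm loc}$. Since $y-\id$ is bounded, $y$ has degree one. So $y$ is onto, and almost every point has exactly one preimage. As $y$ is open, it is injective. The inverse of a $W^{1,2}_{\rm loc}$-homeomorphism of finite distortion in $\R^3$ lies in $W^{1,1}_{\rm loc}$~\cite[Chapter~5]{HK}. The remaining claims follow from the area formula and the almost everywhere differentiability of $y$.
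\end{proof}

\begin{proposition}[Moise~\cite{Moise}, Munkres~\cite{Munkres}]\label{prop:moise}
A $C^1$-manifold that is homeomorphic to $\T$ is $C^1$-diffeomorphic to $\T$.
\end{proposition}

\section{Dislocations and slips}\label{sc:slips}

\subsection{Slip trajectories}
The Lie derivative is defined by Cartan's formula,
\[ \Lie_wP:=\nabla(Pw)+(\curl P)\times w . \]
It is a distribution whenever $P\in W^{1,q}$ and $w\in L^{q'}$.

\begin{definition}\label{def:traj}
A \textbf{slip trajectory} on $[0,S]$ is a triple $\Sd=(P,w,L)$ such that
\begin{enumerate}[(i)]
\item $P$ is continuous on $[0,S]\times\T$, and $P(s)\in\Zcal_K$ for some $K$ and all $s$;
\item $w\in L^\infty(0,S;L^{q'}(\T;\R^3))$;
\item $s\mapsto L(s)$ is a bounded, weakly* measurable family of $\slt$-valued measures on $\T$;
\item in the sense of distributions on $(0,S)\times\T$,
\begin{equation}\label{eq:flow}
 \partial_sP+\Lie_wP=LP,\qquad \partial_s\rho+\dv(\rho w)=0 .
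\end{equation}
\end{enumerate}
It is \textbf{regular} if $P\in W^{1,\infty}(0,S;H^k)$ and $w\in L^\infty(0,S;H^k)$ for all $k$.
\end{definition}

Taking the curl in~\eqref{eq:flow} gives the transport law of the dislocations,
\[ \partial_s\curl P+\curl\bigl((\curl P)\times w\bigr)=\curl(LP). \]
For each row $P^i$, the space-time differential of $P^i-(P^i\cdot w)\dd s$ is a closed $2$-form with measure coefficients, that is, a boundaryless normal $2$-current in $(0,S)\times\T$. These currents are the counterparts for fields of the slip trajectories in~\cite{Rin}.

For regular fields,
\begin{equation}\label{eq:trace}
 \tr\bigl((\partial_sP+\Lie_wP)P^{-1}\bigr)=\rho^{-1}\bigl(\partial_s\rho+\dv(\rho w)\bigr),
\end{equation}
so the second equation in~\eqref{eq:flow} is then equivalent to $\tr L=0$.

Trajectories can be restricted, concatenated, and reparametrized by increasing bi-Lipschitz maps; in the last case $w$ and $L$ are multiplied by the derivative of the map. A \textbf{moving relabeling} is a family of relabelings $\chi(s)$ with $\chi-\id\in W^{1,\infty}(0,S;H^k)$ for all $k$. It transforms a regular trajectory into the regular trajectory
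\begin{equation}\label{eq:moving}
 \bigl(\chi_*P,\ (\partial_s\chi+\nabla\chi\,w)\circ\chi^{-1},\ L\circ\chi^{-1}\bigr).
\end{equation}
If $\chi$ is the inverse of the flow of $w$, the new velocity vanishes. Thus the regular trajectories are exactly the relabeled classical flows~\eqref{eq:classical} with trace-free $L$.

\begin{lemma}\label{lem:closure}
\begin{enumerate}[(i)]
\item A trajectory with values in $\Zcal_K$ satisfies
\[ \|P(s')-P(s)\|_\infty\le C(K)\Bigl(\int_s^{s'}|L|(\T)+\|w\|_{q'}\dd\sigma\Bigr)^{\alpha/(\alpha+4)} . \]
\item Let $\Kcal\subset L^{q'}$ be compact. Let $\Sd_n$ be trajectories on $[0,S]$ with $P_n(s)\in\Zcal_K$, $|L_n(s)|(\T)\le K$ and $w_n(s)\in\Kcal$ for a.e.\ $s$. Then, along a subsequence, $P_n\to P$ uniformly, $w_n\to w$ and $L_n\to L$ weakly*, and $(P,w,L)$ is a slip trajectory.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the integral in (i) and $f:=P(s')-P(s)$. Then $\|f_\eps\|_\infty\le C\eps^{-4}D$ by~\eqref{eq:flow}, while $\|f-f_\eps\|_\infty\le C\eps^\alpha$. Optimizing in $\eps$ gives (i).

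In (ii), the convergences follow from (i) and the Arzel\`a--Ascoli theorem. The only product in~\eqref{eq:flow} without a uniformly convergent factor is $(\curl P_n)\times w_n$. For each $s$ we have $\curl P_n(s)\rightharpoonup\curl P(s)$ in $L^q$, and this convergence is uniform on compact sets of test functions in $L^{q'}$. By dominated convergence, $(\curl P_n-\curl P)\times w_n\to0$ in the sense of distributions.
\end{proof}

\subsection{Operations on slip trajectories}
The first operation shows that every slip trajectory is a limit of relabeled classical flows.

\begin{lemma}\label{lem:smooth}
Let $\Sd$ be a slip trajectory. For small $\eps>0$ there are regular trajectories $\Sd^\eps=(P^\eps,w^\eps,L^\eps)$ such that $P^\eps=\nu^\eps P_\eps$ with a scalar field $\nu^\eps$, $\det P^\eps=\rho_\eps$, and
\[ \sup_s\|\nu^\eps(s)-1\|_{W^{1,q}}\le C\eps^\alpha,\qquad \|L^\eps-L_\eps\|_{L^1((0,S)\times\T)}\to0 . \]
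\end{lemma}

\begin{proof}
Put $m:=\rho w$ and
\[ w^\eps:=m_\eps/\rho_\eps,\qquad \nu^\eps:=(\rho_\eps/\det P_\eps)^{1/3},\qquad L^\eps:=(\partial_sP^\eps+\Lie_{w^\eps}P^\eps)(P^\eps)^{-1}. \]
By~\eqref{eq:flow}, these fields are regular and $\partial_s\rho_\eps+\dv(\rho_\eps w^\eps)=0$. Hence $\tr L^\eps=0$ by~\eqref{eq:trace}. The difference $\rho_\eps-\det P_\eps$ is a sum of terms $[fg,h]_\eps+[f,g]_\eps h_\eps$, where $f,g,h$ are entries of $P$. It is $O(\eps^\alpha)$ in $W^{1,q}$ by Lemma~\ref{lem:comm}, which gives the bound on $\nu^\eps$.

With $B:=P/\rho$ we have
\[ P_\eps w^\eps-(Pw)_\eps=\rho_\eps^{-1}[B,\rho]_\eps\,m_\eps-[B,m]_\eps . \]
The gradient of the first term is $O(\eps^\alpha)$ in $L^1(\T)$, by Lemma~\ref{lem:comm} with $p=\infty$ and the bound $\|\nabla m_\eps\|_{q'}\le C/\eps$. By the same lemma with $p=q'$, the gradient of the second term is bounded in $L^1(\T)$ and tends to zero there for a.e.\ $s$. The same is true of $(\curl P_\eps)\times w^\eps-((\curl P)\times w)_\eps$. Finally, $|(LP)_\eps-L_\eps P_\eps|\le C\eps^\alpha|L|_\eps$. Mollifying~\eqref{eq:flow}, we conclude that
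\[ \tilde L^\eps:=(\partial_sP_\eps+\Lie_{w^\eps}P_\eps)P_\eps^{-1}=L_\eps+o(1)\qquad\text{in }L^1((0,S)\times\T). \]
Now $L^\eps-\tilde L^\eps$ is a multiple of $\Id$, so $L^\eps$ is the trace-free part of $\tilde L^\eps$. Since $\tr L_\eps=0$, the claim follows.
\end{proof}

The second operation connects states that are uniformly close.

\begin{lemma}\label{lem:connect}
Let $A,B\in\Zcal_K$ be smooth, and let $\eps:=\|A-B\|_\infty$ be small in terms of $K$. There is a regular trajectory on $[0,1]$ from $A$ to $B$ of the form
\[ P(\theta)=\nu(\theta)\bigl((1-\theta)A+\theta B\bigr),\qquad \nu(\theta)\in\R, \]
with $|\nu(\theta)-1|+\|L(\theta)\|_q\le C(K)\eps$.
\end{lemma}

\begin{proof}
Determine $\nu(\theta)$ by $\int_\T\det P(\theta)=1$. Then $|\nu-1|+|\nu'|\le C\eps$, so $\|\partial_\theta P\|_\infty\le C\eps$, and $\partial_\theta\rho$ has mean zero. Define $w$ by $\rho w:=-\nabla\Delta^{-1}\partial_\theta\rho$. Then $\|w\|_{W^{1,q}}\le C\eps$ and the continuity equation holds. Define $L$ by the first equation in~\eqref{eq:flow}. It is trace-free by~\eqref{eq:trace}, and $\|L\|_q\le C\eps$.
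\end{proof}

\section{Energetic evolutions}\label{sc:evol}

\subsection{Assumptions and setup}
We assume the following, with constants $c,C>0$.

\begin{enumerate}[({A}1)]
\item \textbf{Exponents:} $3<q<\infty$ and $r>27q/(q-3)$.
\item \textbf{Elastic energy density:} $W\colon\R^{3\times3}\to[1,\infty]$ is a convex, lower semicontinuous function of $(E,\cof E,\det E)$. It is infinite if $\det E\le0$. On $\{\det E>0\}$ it is finite and of class $C^2$, and for all matrices $A$,
\begin{gather*}
 W(E)\ge c\bigl(|E|^r+|E^{-1}|^r\bigr),\\
 |DW(E)[AE]|+|DW(E)[EA]|\le C|A|W(E),\qquad |D^2W(E)[AE,AE]|\le C|A|^2W(E).
\end{gather*}
\item \textbf{Dislocation energy density:} $V\colon\R^{3\times3}\to[0,\infty)$ is convex, and $c|G|^q-C\le V(G)\le C(1+|G|^q)$.
\item \textbf{Dissipation potential:} $R\colon\slt\to[0,\infty)$ is convex and positively $1$-homogeneous, and $R(L)\ge c|L|$.
\item \textbf{Loading:} $T>0$, $F\in C^2(\R;\R^{3\times3})$ and $\det F>0$.
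\end{enumerate}

\begin{example}
For $a,b>0$, the frame-indifferent density $W(E)=1+a|E|^{3r}+b(\det E)^{-3r}$ satisfies (A2). The density $V(G)=a|G|+b|G|^q$ adds a repulsive term to a line tension. For slip systems with critical stresses $\tau_\kappa>0$, Schmid's law corresponds to
\[ R(L)=\min\Bigl\{\sum\nolimits_\kappa\tau_\kappa|\gamma_\kappa| : L=\sum\nolimits_\kappa\gamma_\kappa\,b_\kappa\otimes m_\kappa\Bigr\}. \]
Then (A4) holds if the tensors $b_\kappa\otimes m_\kappa$ span $\slt$. This is so for the twelve systems of a face-centered cubic crystal. Indeed, the four slip plane normals can be oriented so that their only linear relation is $\sum_im_i=0$. If $\sum_is_i\otimes m_i=0$ with $s_i\perp m_i$, then all $s_i$ are equal, hence zero. So the span has dimension eight. Transposition gives the same for the $\{110\}\langle111\rangle$ systems of a body-centered cubic crystal.
\end{example}

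Let $\Ycal:=\{y\in W^{1,r}_{\rm loc}(\R^3;\R^3): y-\id\text{ periodic}\}$. For $y\in\Ycal$ and $P\in\Zcal$ we define
\[ \Wcal_e(t,y,P):=\int_\T W\bigl(F(t)\nabla yP^{-1}\bigr)\dd\mu,\qquad \Wcal_c(P):=\int_\T V(G)\dd\mu,\qquad \Ecal:=\Wcal_e+\Wcal_c, \]
and the reduced energies
\[ \Ical_e(t,P):=\inf_{y\in\Ycal}\Wcal_e(t,y,P),\qquad \Ical:=\Ical_e+\Wcal_c . \]
The \textbf{dissipation} of a slip trajectory is
\[ \Diss(\Sd;[s,s']):=\int_s^{s'}\!\!\int_\T\rho\,R\Bigl(\frac{\mathrm dL}{\mathrm d|L|}\Bigr)\dd|L(\sigma)|\dd\sigma . \]
We omit the interval if it is the whole domain. The dissipation is additive and invariant under reparametrization. The quantities $\Ical_e$, $\Wcal_c$ and $\Diss$ are invariant under relabeling.

\subsection{Energetic formulation}
Given $\gamma>0$, let $\Slip_\gamma(P)$ be the set of slip trajectories $\hat\Sd$ on $[0,1]$ with $\hat P(0)=P$ and $\Ical(0,\hat P(\theta))\le\gamma$ for all $\theta$. We call $P$ \textbf{stable at time $t$} if
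\[ \Ical(t,P)\le\Ical(t,\hat P(1))+\Diss(\hat\Sd)\qquad\text{for all }\hat\Sd\in\Slip_\gamma(P). \]
A \textbf{rescaling function} is a nondecreasing Lipschitz map $\psi$ from an interval $[0,S]$ onto $[0,T]$. We denote by $\Sigma$ the set of $s\in[0,S]$ near which $\psi$ is not constant. The components of $[0,S]\setminus\Sigma$ are the jump transients. For every $t\in(0,T]$, the point $\min\psi^{-1}(t)$ belongs to $\Sigma$.

\begin{definition}\label{def:sol}
An \textbf{energetic solution} with barrier $\gamma$ consists of a rescaling function $\psi$, deformations $y(s)\in\Ycal$ for $s\in[0,S]$, and a triple $\Sd=(P,w,L)$ with the following properties, where $\Ecal(s):=\Ecal(\psi(s),y(s),P(s))$.
\begin{enumerate}
\item[\textbf{(S)}] \textbf{Stability:} For every $s$, $y(s)$ minimizes $\Ecal(\psi(s),\cdot,P(s))$. For every $s\in\Sigma$, $P(s)$ is stable at time $\psi(s)$.
\item[\textbf{(E)}] \textbf{Energy balance:} The power $\sigma\mapsto\partial_t\Ecal(\psi(\sigma),y(\sigma),P(\sigma))$ is bounded and measurable, and for all $s<s'$ in $\Sigma$,
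\begin{equation}\label{eq:balance}
 \Ecal(s')+\Diss(\Sd;[s,s'])=\Ecal(s)+\int_s^{s'}\partial_t\Ecal(\psi,y,P)\,\dot\psi\dd\sigma .
\end{equation}
\item[\textbf{(P)}] \textbf{Plastic flow:} $\Sd$ is a slip trajectory on $[0,S]$, so that~\eqref{eq:flow} holds, and $\Ical(0,P(s))\le\gamma$ for all $s$.
\end{enumerate}
\end{definition}

The power is the work rate of the Kirchhoff stress: $\partial_t\Ecal=\int_\T DW(E)E^T:\dot FF^{-1}\dd\mu$.

\begin{remark}\label{rem:barrier}
Some restriction on the competitors is needed, because slip in thin bands is almost free. The reason is the logarithmic growth of the dissipation distance on $\mathrm{SL}(3)$, cf.~\cite{Mielke}. Let $P$ be constant, let $N:=e_1\otimes e_2$, and let $g=g(x_2)$ be smooth and periodic with mean $a$. Then $P(\Id+gN)$ is a relabeling of $P(\Id+aN)$. With $\lambda:=(1+g^2)^{1/4}$ and $D:=\operatorname{diag}(\lambda,\lambda^{-1},1)$,
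\[ \Id+gN=D(\Id+\lambda^{-2}gN)D^{-1}. \]
Applying the three factors in turn gives a classical flow from $P$ to $P(\Id+gN)$, with dissipation at most $C\int_0^1\log(1+|g|)\dd x_2$. This tends to zero as $g$ concentrates. Elementary shears generate $\mathrm{SL}(3)$. So without a barrier, a constant $P$ could be stable at time $t$ only if it minimized $W(F(t)P^{-1})$ over all of $\mathrm{SL}(3)$.
\end{remark}

\subsection{Existence of solutions}
Below, $c_1$ is the constant in Lemma~\ref{lem:energy}, which depends only on $W$, $F$ and $T$.

\begin{theorem}\label{thm:main}
Assume (A1)--(A5), let $P_0\in\Zcal$, and let
\[ \gamma>\gamma_*:=e^{2c_1T}\Ical(0,P_0). \]
Then there is an energetic solution with barrier $\gamma$ and $P(0)=P_0$. It satisfies
\[ \Diss(\Sd)\le e^{c_1T}\Ical(0,P_0),\qquad \Ical(0,P(s))\le\gamma_*\quad\text{for }s\in\Sigma . \]
For $s=0$ and $s'\in\Sigma$, relation~\eqref{eq:balance} holds with ``$\le$'', and with equality if $P_0$ is stable at time $0$.
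\end{theorem}

The barrier is not active at the stable states, so they obey the usual yield condition with a back stress.

\begin{corollary}\label{cor:schmid}
Suppose in addition that $V\in C^1$. For each $s\in\Sigma$ there is $\Xi\in L^\infty(\T;\slt)$ with $\Xi\in\partial R(0)$ a.e.\ such that, for all smooth $A\colon\T\to\slt$,
\[ \int_\T\Xi:A\dd\mu=\int_\T E^TDW(E):A-DV(G):\bigl(AG+GA^T+\operatorname{Curl}A\bigr)\dd\mu . \]
Here $E=F(\psi(s))\nabla y(s)P(s)^{-1}$ and $(\operatorname{Curl}A)_{ij}:=\sum_{k,l}\epsilon_{jkl}X_kA_{il}$.
\end{corollary}

For the potential of Schmid's law, $\Xi\in\partial R(0)$ means $|b_\kappa\cdot\Xi m_\kappa|\le\tau_\kappa$ for all $\kappa$.

\subsection{Properties of the energy and dissipation}

\begin{lemma}\label{lem:energy}
Let $t,t'\in[0,T]$ and $K>0$.
\begin{enumerate}[(i)]
\item The infimum in $\Ical_e$ is attained. On $\Zcal_K$, the functional $\Ical_e(t,\cdot)$ is bounded and Lipschitz for the supremum norm, uniformly in $t$, and $\Wcal_c$ is lower semicontinuous for uniform convergence.
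\item There is $c_1$ such that $\Ical(t',P)\le e^{c_1|t'-t|}\Ical(t,P)$ for all $P\in\Zcal$.
\item The left derivative $\Pi(t,P):=\partial_t^-\Ical(t,P)$ exists. It is bounded and upper semicontinuous on $[0,T]\times\Zcal_K$. There is $C=C(K)$ such that on this set, for $0<h<1$,
\begin{equation}\label{eq:semiconcave}
 \Ical(t-h,P)\le\Ical(t,P)-h\,\Pi(t,P)+Ch^2 .
\end{equation}
\item There is a minimizer $y$ of $\Ecal(t,\cdot,P)$ with $\partial_t\Ecal(t,y,P)=\Pi(t,P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Ad (i).} The minors of $F(t)\nabla yP^{-1}$ are linear in those of $\nabla y$, with bounded coefficients. So $\Wcal_e(t,\cdot,P)$ is weakly lower semicontinuous on $\Ycal$ by polyconvexity~\cite{Ball}, and the direct method applies. The choice $y=\id$ bounds $\Ical_e$ on $\Zcal_K$. By (A2) and Gronwall's lemma, $W(EB)\le e^{C|B-\Id|}W(E)$ for $|B-\Id|\le\frac12$. Taking $B=PQ^{-1}$ gives the Lipschitz bound.

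We have $\Wcal_c(P)=\int_\T v(P,\curl P)\dd x$ with $v(P,Z):=\det P\;V(ZP^T/\det P)$. This integrand is convex in $Z$. By (A3), for $P,Q$ in a compact set of matrices with positive determinant,
\begin{equation}\label{eq:vlip}
 |v(P,Z)-v(Q,Z')|\le C|P-Q|(1+|Z|^q)+C(1+|Z|+|Z'|)^{q-1}|Z-Z'| .
\end{equation}
Lower semicontinuity follows, since the curls converge weakly in $L^q$.

\step{Ad (ii), (iii).} By (A2) and (A5), there is $c_1$ such that
\begin{equation}\label{eq:powercontrol}
 |\partial_t\Wcal_e|+|\partial_t^2\Wcal_e|\le c_1\Wcal_e\qquad\text{for }t\in[-1,T+1]
\end{equation}
whenever $\Wcal_e$ is finite. This gives (ii). Expanding $\Wcal_e(\cdot,y,P)$ at $t$, for a minimizer $y$ at time $t$, shows that $t\mapsto\Ical_e(t,P)-Ct^2$ is concave, with $C=C(K)$. It also shows that $\partial_t\Wcal_e(t,y,P)$ is a supergradient of $\Ical_e(\cdot,P)$ at $t$. Hence
\[ \Pi(t,P)=\inf_{0<h<1}\Bigl(\frac{\Ical_e(t,P)-\Ical_e(t-h,P)}h+Ch\Bigr). \]
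This is an infimum of continuous functions, and (iii) follows.

\step{Ad (iv).} Take $t_n\uparrow t$ and minimizers $y_n$ at time $t_n$. By semiconcavity, $\partial_t\Wcal_e(t_n,y_n,P)\to\Pi(t,P)$. Up to constants and a subsequence, $y_n$ converges weakly to a minimizer $y$ at time $t$. For small $h$ of either sign, lower semicontinuity and~\eqref{eq:powercontrol} give
\[ \Wcal_e(t+h,y,P)\le\liminf_n\Wcal_e(t+h,y_n,P)\le\Wcal_e(t,y,P)+h\,\Pi(t,P)+Ch^2 . \]
Thus $\partial_t\Wcal_e(t,y,P)=\Pi(t,P)$.
\end{proof}

\begin{lemma}\label{lem:recovery}
The following hold uniformly in $t\in[0,T]$.
\begin{enumerate}[(i)]
\item The trajectories of Lemma~\ref{lem:smooth} satisfy $\Ical(t,P^\eps(s))\le\Ical(t,P(s))+C\eps^\alpha$ for all $s$, and $\limsup_{\eps\to0}\Diss(\Sd^\eps)\le\Diss(\Sd)$.
\item The trajectory of Lemma~\ref{lem:connect} has dissipation at most $C\eps$, and $\Ical(t,P(\theta))\le\max\{\Ical(t,A),\Ical(t,B)\}+C\eps$.
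\item $\Diss(\cdot\,;[s,s'])$ is lower semicontinuous along the sequences of Lemma~\ref{lem:closure}\,(ii).
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) and (ii), the elastic part is covered by Lemma~\ref{lem:energy}\,(i). In (i) we have $\|\curl P^\eps-(\curl P)_\eps\|_q\le C\eps^\alpha$, and $|P^\eps(x)-P(x')|\le C\eps^\alpha$ for $|x-x'|\le\eps$. So~\eqref{eq:vlip} and Jensen's inequality give
\[ \Wcal_c(P^\eps)\le\iint\eta_\eps(x-x')\,v\bigl(P^\eps(x),\curl P(x')\bigr)\dd x'\dd x+C\eps^\alpha\le\Wcal_c(P)+C\eps^\alpha . \]
The bound on the dissipation follows from $L^\eps-L_\eps\to0$ in $L^1$, the Lipschitz continuity of $R$, Jensen's inequality, and the uniform convergence of $\rho_\eps$. For (ii), use~\eqref{eq:vlip} and the convexity of $v$ in $Z$. For (iii), note that $\rho_nL_n\to\rho L$ weakly*, and apply Reshetnyak's lower semicontinuity theorem on $(s,s')\times\T$.
\end{proof}

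\section{Compactness modulo relabeling}\label{sc:gauge}

In this section only (A1) is needed, and $E$ stands for $\nabla yP^{-1}$. A smooth $P\in\Zcal$ is called \textbf{$\Lambda$-bounded} if there is $y\in\Ycal$ with $\det\nabla y>0$ a.e.\ and
\begin{equation}\label{eq:Lambda}
 \int_\T|E|^r+|E^{-1}|^r+|G|^q\dd\mu\le\Lambda .
\end{equation}
This property is invariant under relabeling.

\subsection{The multiplicative decomposition}

\begin{theorem}\label{thm:static}
For every $\Lambda$ there is $K=K(\Lambda,q,r)$ such that each $\Lambda$-bounded $P$ has a relabeling $\chi$ with $\Ncal(\chi_*P)\le K$.
\end{theorem}

With $Q=\chi_*P$, this is~\eqref{eq:helmholtz}. We begin with a local version. Fix $P$ and $y$ satisfying~\eqref{eq:Lambda}; by Proposition~\ref{prop:homeo}, $y$ is a homeomorphism. A \textbf{$\lambda$-chart} at $x_0\in\R^3$ is a smooth diffeomorphism $\varphi$ from an open neighborhood $O$ of $x_0$ onto $B_\lambda(0)$ such that
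\[ \varphi(x_0)=0,\qquad y(O)\subset B_{1/4}(y(x_0)),\qquad |X\varphi-\Id|\le\tfrac1{10}\ \text{ on }O,\qquad \lambda^\alpha\|XX\varphi\|_{L^q(O,\mu)}\le1 . \]
The second condition implies that $O$ projects injectively to $\T$, so~\eqref{eq:Lambda} can be used on $O$. In the chart, $\mu$ is comparable to Lebesgue measure. Morrey's inequality therefore gives
\begin{equation}\label{eq:morrey}
 |y(x)-y(x')|\le C|\varphi(x)-\varphi(x')|^{1-3/r}\qquad\text{for }x,x'\in O .
\end{equation}

\begin{lemma}\label{lem:charts}
There is $\lambda_*=\lambda_*(\Lambda,q,r)>0$ such that a $\lambda_*$-chart exists at every point.
\end{lemma}

\begin{proof}
All constants depend only on $\Lambda,q,r$. Since $P$ is smooth and periodic, the affine maps $P(x_0)(x-x_0)$ provide $\lambda$-charts at all points for all sufficiently small $\lambda$, depending on $P$ and $y$. It thus suffices to find $\lambda_*$ with the following property: if $\lambda\le\lambda_*$ and there are $\lambda$-charts at all points, then there are $2\lambda$-charts at all points.

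Fix $x_0$, and put $z_0:=y(x_0)$ and $\Omega_\ell:=y^{-1}(B_\ell(z_0))$ for $\ell\le\frac14$.

\step{Step 1: Approximate lattice coordinates on $\Omega_\ell$.}
Consider the periodic field $\beta:=(y^{-1})^*P=E^{-1}\circ y^{-1}$. We have $\int_\T f\circ y^{-1}\dd z=\int_\T f\det E\dd\mu$ and $\det E\le|E|^3$. Hence
\begin{equation}\label{eq:beta}
 \|\beta\|_{L^{r-3}(\T)}\le C .
\end{equation}
Approximating $y^{-1}$ by smooth maps shows that $\curl\beta=(G\circ y^{-1})\cof\beta$ in the sense of distributions. Define $q_1$ by $1/q_1=1/q+3/r$. Then $q_1>3$, and H\"older's inequality gives
\[ \int_\T|\curl\beta|^{q_1}\dd z\le C\int_\T|G|^{q_1}|E^{-1}|^{2q_1}|E|^3\dd\mu\le C . \]
The field $\beta_1:=\curl(-\Delta)^{-1}\curl\beta$ is thus bounded in $W^{1,q_1}(\T)\subset C^{0,\alpha-9/r}(\T)$, and $\beta-\beta_1$ is curl-free. Let $\varphi_1\in W^{1,r-3}_{\rm loc}$ be a potential of $\beta-\beta_1+\beta_1(z_0)$. Then $|\nabla\varphi_1-\beta|\le C\ell^{\alpha-9/r}$ on $B_\ell(z_0)$.

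The map $\bar\varphi:=\varphi_1\circ y$ lies in $W^{1,2}(\Omega_\ell)$ and obeys the chain rule. To see this, approximate $\varphi_1$ by smooth maps in $W^{1,4}$ and use that $|\nabla y|^4/\det\nabla y$ is integrable. Consequently,
\[ |X\bar\varphi-\Id|\le C\ell^{\alpha-9/r}|E|\qquad\text{a.e.\ in }\Omega_\ell . \]
Next, H\"older's inequality with $\vartheta:=r/(r+3)$ yields
\[ \mu(\Omega_\ell)\le\Bigl(\int_{\Omega_\ell}\det E\dd\mu\Bigr)^{\vartheta}\Bigl(\int_{\Omega_\ell}(\det E)^{-r/3}\dd\mu\Bigr)^{1-\vartheta}\le C\ell^{3-9/r}. \]
Therefore $\|E\|_{L^2(\Omega_\ell,\mu)}\le C\mu(\Omega_\ell)^{1/2-1/r}\le C\ell^{3/2-15/(2r)}$.

Let $\varphi$ minimize $\int_{\Omega_\ell}|X\varphi-\Id|^2\dd\mu$ over $\bar\varphi+W^{1,2}_0(\Omega_\ell)$. It is smooth in $\Omega_\ell$, because $P$ is smooth. For $v:=X\varphi-\Id$ we have shown
\begin{equation}\label{eq:vL2}
 \|v\|_{L^2(\Omega_\ell,\mu)}\le C\ell^{3/2+\alpha-33/(2r)} .
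\end{equation}
The Euler--Lagrange equation says that the last term in~\eqref{eq:system} vanishes for each row of $v$. So each row satisfies $|\Acal_{P^{-1}}v^i|\le C|G|(1+|v^i|)$.

\step{Step 2: Pointwise estimates.}
Suppose that there are $\lambda$-charts at all points. Choose
\[ \ell:=\lambda^{1-4/r},\qquad a:=\alpha-27/r, \]
and note that $a>0$ by (A1). The exponent in~\eqref{eq:vL2} is at most $\frac52$, so
\[ \lambda^{-3/2}\|v\|_{L^2(\Omega_\ell,\mu)}\le C\lambda^{\alpha-33/(2r)-10/r}\le C\lambda^a . \]
We take $\lambda_*$ so small that $\ell\le\frac14$ and $C\lambda^{1-3/r}\le\ell/4$ for the constants $C$ arising from Morrey's inequality.

For $x\in\Omega_{\ell/2}$, let $\varphi_x\colon O_x\to B_\lambda$ be a $\lambda$-chart at $x$, and let $O_x':=\varphi_x^{-1}(B_{\lambda/2})$. By~\eqref{eq:morrey}, $O_x\subset\Omega_\ell$. In the coordinates $\varphi_x/\lambda\in B_1$, the fields $\lambda X_j$ have coefficient matrix $X\varphi_x$, which is within $\frac1{10}$ of $\Id$ and bounded in $W^{1,q}(B_1)$. In the same coordinates, $\|\lambda G\|_{L^q(B_1)}\le C\lambda^\alpha$. Lemma~\ref{lem:divcurl} gives
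\begin{equation}\label{eq:vsmall}
 \sup_{O_x'}|v|+\lambda^\alpha\|Xv\|_{L^q(O_x',\mu)}\le C\bigl(\lambda^\alpha+\lambda^{-3/2}\|v\|_{L^2(\Omega_\ell,\mu)}\bigr)\le C\lambda^a .
\end{equation}
In particular, $|X\varphi-\Id|\le\frac1{10}$ on $\Omega_{\ell/2}$ if $\lambda_*$ is small. So $\varphi$ is a local diffeomorphism there.

\step{Step 3: The larger chart.}
Normalize $\varphi(x_0)=0$. Suppose that $\varphi$ has a smooth right inverse $\sigma\colon B_t\to\Omega_{\ell/2}$ with $\sigma(0)=x_0$, for some $t\le2\lambda$. Such a map is unique and injective, and it exists for small $t$. Morrey's inequality for $y\circ\sigma$ gives $|y\circ\sigma-z_0|\le C\lambda^{1-3/r}\le\ell/4$. Hence $\sigma$ takes values in the compact set $\overline{\Omega_{\ell/4}}\subset\Omega_{\ell/2}$. It is therefore Lipschitz, extends to $\overline{B_t}$, and extends to a larger ball by the inverse function theorem. By continuation, $\sigma$ exists on $B_{2\lambda}$. Put $O:=\sigma(B_{2\lambda})$.

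Let $p\in B_{2\lambda}$ and $x:=\sigma(p)$. Consider the image under $\sigma$ of a segment in $B_{2\lambda}$ that starts at $p$ and has length at most $\lambda/4$. Along it, $|\varphi_x|$ can grow at most to $\frac{11}{10}\cdot\frac{10}9\cdot\frac\lambda4<\frac\lambda2$. Thus $\sigma(B_{\lambda/4}(p)\cap B_{2\lambda})\subset O_x'$, and $O$ is covered by a universal number of the sets $O_x'$. Now~\eqref{eq:vsmall} gives
\[ (2\lambda)^\alpha\|XX\varphi\|_{L^q(O,\mu)}\le C\lambda^a\le1 \]
for small $\lambda_*$. So $\varphi|_O$ is a $2\lambda$-chart at $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
If the theorem fails, there are pairs $(P_n,y_n)$ satisfying~\eqref{eq:Lambda} with $\inf_\chi\Ncal(\chi_*P_n)\to\infty$. We write $X$ for the frame of $P_n$ and $\lambda$ for $\lambda_*$.

\step{Step 1: A limit atlas.}
For $z\in\R^3$, choose a $\lambda$-chart $\varphi_n^z\colon O_n^z\to B_\lambda$ at $y_n^{-1}(z)$, compatibly with translations by $\Z^3$. On $B_\lambda$, define
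\[ \Psi_n^z:=y_n\circ(\varphi_n^z)^{-1},\qquad A_n^z:=(X\varphi_n^z)\circ(\varphi_n^z)^{-1}. \]
Both families are uniformly H\"older continuous. The inverse $\Phi_n^z$ of $\Psi_n^z$ has its gradient bounded in $L^{r-3}$, by~\eqref{eq:beta}. It is therefore uniformly H\"older continuous on every ball contained in its domain. On the boundary of the largest ball around $z$ contained in $\Psi_n^z(B_{\lambda/2})$, there is a point where $|\Phi_n^z|=\lambda/2$. Hence there is $\ell_0\in(0,\frac14)$, independent of $n$ and $z$, with $B_{\ell_0}(z)\subset\Psi_n^z(B_{\lambda/2})$.

Let $Z:=m^{-1}\Z^3$, with $m\in\mathbb N$ so large that the balls $B_{\ell_0/2}(z)$, $z\in Z$, cover $\R^3$. Along a subsequence, for all $z\in Z$,
\[ \Psi_n^z\to\Psi^z,\quad A_n^z\to A^z\quad\text{uniformly on }B_\lambda,\qquad \Phi_n^z\to\Phi^z\quad\text{uniformly on }B_{\ell_0}(z). \]
The map $\Phi^z$ is a homeomorphism from $B_{\ell_0}(z)$ onto the open set $D^z:=(\Psi^z)^{-1}(B_{\ell_0}(z))$, with inverse $\Psi^z$. The transition map $\Phi_n^{z'}\circ\Psi_n^z$ has derivative $(A_n^{z'}\circ\Phi_n^{z'}\circ\Psi_n^z)(A_n^z)^{-1}$. So it converges locally in $C^1$ on the domain of $\Phi^{z'}\circ\Psi^z$, and the same formula holds in the limit. Thus the $\Phi^z$ define a $C^1$-structure on the topological manifold $\T$.

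By Proposition~\ref{prop:moise}, there is a $C^1$-diffeomorphism from this manifold to the standard torus. After composition with an element of $\mathrm{GL}(3,\Z)$, it lifts to a map $h$ with $h-\id$ periodic. The maps $h^z:=h\circ\Psi^z$ are of class $C^1$ on $D^z$, with invertible derivative. By the chain rule,
\[ H:=(\nabla h^z\,A^z)\circ\Phi^z\qquad\text{on }B_{\ell_0}(z) \]
does not depend on $z$. It is a continuous periodic field of invertible matrices.

\step{Step 2: Gluing.}
Choose $\theta^z\in C_c^\infty(D^z)$, nonnegative and positive on $\Phi^z(\overline{B_{\ell_0/2}(z)})$. Given $\delta>0$, choose smooth maps $g^z$ on $\R^3$ with $|g^z-h^z|+|\nabla g^z-\nabla h^z|\le\delta$ on the support of $\theta^z$. We arrange that $\theta^{z+k}=\theta^z$ and $g^{z+k}=g^z+k$ for $k\in\Z^3$.

Extend $\theta^z\circ\varphi_n^z$ by zero outside $O_n^z$. The supports of these functions have bounded overlap, and their sum is bounded below for large $n$. Dividing by the sum gives a smooth partition of unity $(\theta_n^z)_z$, with $X\theta_n^z$ bounded independently of $n$ and $\delta$. Define
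\[ \chi_n:=\sum_{z\in Z}\theta_n^z\;g^z\circ\varphi_n^z . \]
This map is smooth, and $\chi_n-\id$ is periodic. Since $\sum_zX\theta_n^z=0$,
\[ X\chi_n=\sum_z\theta_n^z\,(\nabla g^z\,A_n^z)\circ\varphi_n^z+\sum_z\bigl(g^z\circ\varphi_n^z-h\circ y_n\bigr)\otimes X\theta_n^z . \]
On the support of $\theta_n^z$ we have $y_n=\Psi_n^z\circ\varphi_n^z$. The convergences of Step 1 therefore give
\[ \limsup_{n\to\infty}\|X\chi_n-H\circ y_n\|_\infty\le C\delta, \]
with $C$ independent of $\delta$. Fix $\delta$ small. For large $n$, the matrices $X\chi_n$ are then uniformly bounded together with their inverses, so $\chi_n$ is a relabeling. The chart bounds show that $XX\chi_n$ is bounded in $L^q(\T,\mu_n)$. By~\eqref{eq:push}, $\Ncal((\chi_n)_*P_n)$ is bounded, which is a contradiction.
\end{proof}

\subsection{Relabeling along a plastic flow}
The relabeling just constructed gives no control in time. For short times we use a different one, which solves a Poisson equation with a source attached to the material points.

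\begin{lemma}\label{lem:short}
Given $K_0$ and $\Lambda$, there are $\delta>0$, $K_1>0$ and a compact set $\Kcal_1\subset L^{q'}$ with the following property. Let $\Sd$ be a regular trajectory on $[0,S]$, $S\le\delta$, with $\Ncal(P(0))\le K_0$ and
\[ \|G(s)\|_{L^q(\mu)}\le\Lambda,\qquad \|L(s)\|_{L^1(\mu)}\le\Lambda\qquad\text{for a.e.\ }s . \]
Then there is a moving relabeling with $\chi(0)=\id$ that transforms $\Sd$ into a trajectory with distortion in $\Zcal_{K_1}$ and velocity in $\Kcal_1$ for a.e.\ $s$.
\end{lemma}

\begin{proof}
By~\eqref{eq:moving} we may assume $w=0$. Then $\mu$ does not depend on $s$, and $\partial_sX_j=-\sum_kL_{kj}X_k$. The periodic field $f:=\Delta_{P(0)}\id$ has $\mu$-mean zero, and $\|f\|_{L^q(\mu)}\le C(K_0)$. For each $s$, let $\chi(s)$ solve the linear problem
\begin{equation}\label{eq:gauge}
 \Delta_{P(s)}\chi(s)=f,\qquad \chi(s)-\id\ \text{periodic with $\mu$-mean zero}.
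\end{equation}
Then $\chi(0)=\id$, and $\chi-\id\in W^{1,\infty}(0,S;H^k)$ for all $k$ by elliptic regularity.

As long as $X\chi(s)$ is invertible everywhere, $\chi(s)$ is a relabeling. We denote the transformed trajectory by $(Q,\tilde w,\tilde L)$ and put $U:=Q^{-1}$ and $U_0:=P(0)^{-1}$. We work on an interval $[0,s_1]$ on which $\chi$ is a relabeling and
\begin{equation}\label{eq:boot}
 \|U(s)-U_0\|_\infty\le\eps_1 .
\end{equation}
Here $\eps_1=\eps_1(K_0)$ is so small that~\eqref{eq:boot} bounds $Q$ uniformly; it is decreased in Step 1. Constants depend only on $K_0$, $\Lambda$ and $q$.

\step{Step 1: The distortion.}
By~\eqref{eq:push}, \eqref{eq:system} and~\eqref{eq:gauge}, each row $U^a$ of $U$ satisfies
\[ |\Acal_UU^a|\le C(|G|+|f|)\circ\chi^{-1}. \]
The right-hand side is bounded in $L^q(\T)$, since $\chi$ maps $\mu$ to $\det Q\dd x$. Also $|\Acal_UU^a-\Acal_{U_0}U^a|\le C\eps_1|\nabla U|$. Lemma~\ref{lem:divcurl} for the operator $\Acal_{U_0}$ on $\T$ gives
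\[ \|U\|_{W^{1,q}}\le C(K_0)\,\eps_1\|\nabla U\|_q+C . \]
For small $\eps_1$ we obtain $\Ncal(Q(s))\le K_1$.

\step{Step 2: The velocity.}
Differentiate the weak form of~\eqref{eq:gauge} in $s$ and pass to the new labels. With $X$ and $\mu$ now referring to $Q$, this gives
\begin{equation}\label{eq:weq}
 \int_\T X\tilde w^a\cdot X\zeta\dd\mu=\int_\T U^a\cdot(\tilde L+\tilde L^T)X\zeta\dd\mu,\qquad \int_\T\tilde w\dd\mu=0,
\end{equation}
for all smooth periodic $\zeta$ and a.e.\ $s$. Given a smooth periodic $g$ and $h\in\R^3$ with $|h|\le2$, let $\zeta$ solve
\[ -\Delta_Q\zeta=\bigl(g(\cdot-h)-g\bigr)/\det Q . \]
Testing with $\zeta$ yields $\|X\zeta\|_2\le C|h|\|g\|_2$. By~\eqref{eq:system} and Lemma~\ref{lem:divcurl}, $\|X\zeta\|_{C^{0,\alpha}}\le C\|g\|_q$. Interpolation gives $\|X\zeta\|_\infty\le C|h|^\vartheta\|g\|_q$, where $\vartheta:=2\alpha/(2\alpha+3)$. The left-hand side of~\eqref{eq:weq} equals $\int_\T(\tilde w^a(\cdot+h)-\tilde w^a)g\dd x$, so by duality
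\[ \|\tilde w(\cdot+h)-\tilde w\|_{q'}\le C|h|^\vartheta\|\tilde L\|_{L^1(\mu)}\le C|h|^\vartheta . \]
Averaging over $h\in[0,1]^3$ and using $\int\tilde w\dd\mu=0$, we also get $\|\tilde w\|_{q'}\le C$. By the Kolmogorov--Riesz theorem, these two bounds define a compact set $\Kcal_1$.

\step{Step 3: Continuation.}
By Steps 1 and 2 and Lemma~\ref{lem:closure}\,(i), $\|U(s)-U_0\|_\infty\le C\delta^{\alpha/(\alpha+4)}$ on $[0,s_1]$. Choose $\delta$ so that this is at most $\eps_1/2$. Condition~\eqref{eq:boot} keeps $X\chi$ uniformly invertible, and $\chi$ is continuous in $s$ with values in $C^1$. So the set of admissible $s_1$ is open and closed in $[0,S]$. It contains $0$, hence also $S$.
\end{proof}

\begin{theorem}\label{thm:dynamic}
Given $K_0$, $\Lambda$ and $S$, there are $K'>0$ and a compact set $\Kcal\subset L^{q'}$ with the following property. Let $\Sd$ be a regular trajectory on $[0,S]$ such that $\Ncal(P(0))\le K_0$, every $P(s)$ is $\Lambda$-bounded, and $\|L(s)\|_{L^1(\mu)}\le\Lambda$ for a.e.\ $s$. Then there is a moving relabeling with $\chi(0)=\id$ that transforms $\Sd$ into a trajectory with distortion in $\Zcal_{K'}$ and velocity in $\Kcal$ for a.e.\ $s$.
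\end{theorem}

\begin{proof}
We may assume $\Lambda\ge1$. Let $K$ be given by Theorem~\ref{thm:static}. Let $\delta,K_1,\Kcal_1$ be given by Lemma~\ref{lem:short} for the initial bound $K$. We proceed by induction over the intervals $[s_j,s_{j+1}]$, where $s_j:=\min\{j\delta,S\}$.

Suppose that the relabeling has been constructed on $[0,s_j]$. Extend it constantly in time, apply it, and keep the notation $\Sd$. By induction, $\Ncal(P(s_j))\le K^{(j)}$, with $K^{(j)}$ depending only on $j,K_0,\Lambda$. Theorem~\ref{thm:static} provides a relabeling $\kappa$ with $\Ncal(\kappa_*P(s_j))\le K$, and we may assume $\kappa(0)=0$. The identity
\[ \nabla\kappa=\bigl((\kappa_*P(s_j))^{-1}\circ\kappa\bigr)P(s_j) \]
bounds the Lipschitz constants of $\kappa$ and $\kappa^{-1}$. It then bounds $\kappa-\id$ and $\kappa^{-1}-\id$ in $W^{2,q}$, in terms of $K$ and $K^{(j)}$.

Apply Lemma~\ref{lem:short} to $\kappa_*\Sd$ on $[s_j,s_{j+1}]$. It yields $\chi'$ with $\chi'(s_j)=\id$, and a transformed trajectory $(Q,\tilde w,\tilde L)$. We continue our relabeling by composing with $\kappa^{-1}\circ\chi'(s)\circ\kappa$, which equals $\id$ at $s_j$. The resulting distortion is $\kappa^*Q$, and $\Ncal(\kappa^*Q)\le K^{(j+1)}$ for a suitable constant. The resulting velocity is $(\nabla\kappa)^{-1}\tilde w\circ\kappa$. Here $\kappa$ ranges over a $C^1$-compact family of diffeomorphisms and $\tilde w$ over $\Kcal_1$. The map $(\kappa,\tilde w)\mapsto(\nabla\kappa)^{-1}\tilde w\circ\kappa$ is continuous into $L^{q'}$, so the velocity stays in a fixed compact set. Since $\delta$ does not depend on $j$, the induction ends after finitely many steps.
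\end{proof}

\section{Time-incremental approximation scheme}\label{sc:scheme}

\subsection{Time-incremental minimization}
We use regular trajectories only, and almost minimizers in place of minimizers. Let $n$ be large and put $t_k:=kT/n$. Let $P^n_{-1}$ be the state obtained by applying Lemma~\ref{lem:smooth}, with $\eps=1/n$, to the constant trajectory $(P_0,0,0)$. Then $\Ncal(P_{-1}^n)$ is bounded and $P^n_{-1}\to P_0$ uniformly. By Lemmas~\ref{lem:energy} and~\ref{lem:recovery},
\[ e^n:=\Ical(0,P^n_{-1})\to\Ical(0,P_0)<\gamma . \]
Denote by $\Slip^n(P)$ the set of regular trajectories in $\Slip_{\gamma+1/n}(P)$. For $k=0,\dots,n$ we successively choose $\Sd^n_k\in\Slip^n(P^n_{k-1})$, with final state $P^n_k$ and dissipation $d^n_k$, such that
\begin{equation}\label{eq:IP}\tag{IP}
\left\{\begin{aligned}
 \Ical(t_k,P^n_k)+d^n_k&\le\inf_{\hat\Sd\in\Slip^n(P^n_{k-1})}\bigl(\Ical(t_k,\hat P(1))+\Diss(\hat\Sd)\bigr)+\frac1n,\\
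 \Ical(t_k,P^n_k)+d^n_k&\le\Ical(t_k,P^n_{k-1}).
\end{aligned}\right.
\end{equation}
This is possible because the constant trajectory belongs to $\Slip^n(P^n_{k-1})$.

\subsection{Discrete stability and a-priori estimates}
Test the first inequality in~\eqref{eq:IP} with the concatenation of $\Sd^n_k$ and $\hat\Sd$. This gives
\begin{equation}\label{eq:dstab}
 \Ical(t_k,P^n_k)\le\Ical(t_k,\hat P(1))+\Diss(\hat\Sd)+\frac1n\qquad\text{for all }\hat\Sd\in\Slip^n(P^n_k).
\end{equation}
The second inequality and Lemma~\ref{lem:energy}\,(ii) give, by induction,
\begin{equation}\label{eq:apriori}
 \Ical(t_k,P^n_k)+\sum_{j=0}^kd^n_j\le e^{c_1t_k}e^n,\qquad \Ical(0,P^n_k)\le e^{2c_1T}e^n .
\end{equation}

\subsection{Rescaling of time}
Reparametrize $\Sd^n_k$ by $s=\Diss(\Sd^n_k;[0,\theta])+\theta/(n+1)$, so that its dissipation rate is at most one. Concatenate these trajectories, and insert between $\Sd^n_{k-1}$ and $\Sd^n_k$ a constant trajectory of length $T/n$. We call the inserted closed intervals \textbf{loading phases} and denote their union by $\Gamma_n$. By~\eqref{eq:apriori}, the total length is bounded by some $S_0$ independent of $n$, and we extend the trajectory constantly up to $S_0$. Set $\psi_n(s):=|\Gamma_n\cap[0,s]|$. Then $\psi_n=t_k$ along the piece coming from $\Sd_k^n$.

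Along this regular trajectory, $\Ical(0,\cdot)\le\gamma+1$. By (A2)--(A4), the hypotheses of Theorem~\ref{thm:dynamic} hold with constants independent of $n$. Let $\Sd_n=(P_n,w_n,L_n)$ be the relabeled trajectory given by that theorem.

\begin{proposition}\label{prop:discrete}
The trajectories $\Sd_n$ satisfy the hypotheses of Lemma~\ref{lem:closure}\,(ii). They start at $P_{-1}^n$, have dissipation rate at most one, and obey $\Ical(0,P_n(s))\le\gamma+1/n$. Moreover, with $\Ical_n(s):=\Ical(\psi_n(s),P_n(s))$, the following hold.
\begin{enumerate}[(i)]
\item For $s\in\Gamma_n$ we have $\Ical(0,P_n(s))\le e^{2c_1T}e^n$ and
\[ \Ical_n(s)\le\Ical(\psi_n(s),\hat P(1))+\Diss(\hat\Sd)+C/n\qquad\text{for all }\hat\Sd\in\Slip^n(P_n(s)). \]
\item For $s\in\Gamma_n\cup\{0\}$ and $s'\in\Gamma_n$ with $s<s'$,
\[ \Ical_n(s')+\Diss(\Sd_n;[s,s'])\le\Ical_n(s)+\int_s^{s'}\Pi(\psi_n,P_n)\,\dot\psi_n\dd\sigma . \]
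\end{enumerate}
\end{proposition}

\begin{proof}
The first assertions hold by construction. Statements (i) and (ii) are invariant under relabeling, so we check them for the original concatenation. In a loading phase the state is some $P^n_k$, and $|\psi_n-t_k|\le T/n$. Thus (i) follows from~\eqref{eq:dstab}, \eqref{eq:apriori} and Lemma~\ref{lem:energy}\,(ii). Within a loading phase, $\Ical_n$ is Lipschitz with derivative $\Pi(\psi_n,P_n)$ almost everywhere. Adding the second inequality of~\eqref{eq:IP} for each step between $s$ and $s'$ gives (ii).
\end{proof}

\section{Proof of the existence theorem}\label{sc:proof}

\subsection{Passage to the limit}
By Lemma~\ref{lem:closure}, a subsequence of $\Sd_n$ converges to a slip trajectory $\Sd=(P,w,L)$ with $P(0)=P_0$. We may also assume that $\psi_n\to\psi$ uniformly, and we restrict to $[0,S]$ with $S:=\min\psi^{-1}(T)$. All states $P_n(s)$ and $P(s)$ lie in one set $\Zcal_K$. By lower semicontinuity,
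\[ \Ical(0,P(s))\le\gamma\quad\text{for all }s,\qquad \Diss(\Sd)\le e^{c_1T}\Ical(0,P_0). \]
In particular, (P) holds. We write $\Ical(s):=\Ical(\psi(s),P(s))$.

If $s\in\Sigma$, then on any neighborhood of $s$ the function $\psi_n$ is non-constant for large $n$. So there are points
\begin{equation}\label{eq:sn}
 s_n\in\Gamma_n\qquad\text{with}\qquad s_n\to s .
\end{equation}

\begin{proposition}\label{prop:stab}
Let $s\in\Sigma$ and let $s_n$ be as in~\eqref{eq:sn}. Then $\Ical(0,P(s))\le\gamma_*$, the state $P(s)$ is stable at time $\psi(s)$, and $\Ical_n(s_n)\to\Ical(s)$.
\end{proposition}

\begin{proof}
We have $P_n(s_n)\to P(s)$ uniformly. Lemma~\ref{lem:energy} and Proposition~\ref{prop:discrete}\,(i) give the first claim and also $\Ical(s)\le\liminf_n\Ical_n(s_n)$.

Let $\hat\Sd\in\Slip_\gamma(P(s))$. By Lemma~\ref{lem:recovery}\,(i), we can choose $\eps_n\to0$ such that the regular trajectory $\hat\Sd^{\eps_n}$ stays below the barrier $\gamma+1/n$. Its initial state $\hat P^{\eps_n}(0)$ converges uniformly to $P(s)$ and has $\Ncal$ bounded. Its energy satisfies $\Ical(0,\hat P^{\eps_n}(0))\le\gamma_*+o(1)$.

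Connect $P_n(s_n)$ to $\hat P^{\eps_n}(0)$ by Lemma~\ref{lem:connect}. By Lemma~\ref{lem:recovery}\,(ii), the connecting trajectory has dissipation $o(1)$, and along it $\Ical(0,\cdot)\le\gamma_*+o(1)<\gamma$. Its concatenation with $\hat\Sd^{\eps_n}$ therefore belongs to $\Slip^n(P_n(s_n))$ for large $n$. Proposition~\ref{prop:discrete}\,(i) and Lemma~\ref{lem:recovery}\,(i) yield
\[ \limsup_n\Ical_n(s_n)\le\Ical(\psi(s),\hat P(1))+\Diss(\hat\Sd). \]
This proves stability. Taking the constant trajectory for $\hat\Sd$ proves the convergence of the energies.
\end{proof}

\begin{proposition}\label{prop:balance}
For $s\in\Sigma\cup\{0\}$ and $s'\in\Sigma$ with $s<s'$,
\begin{equation}\label{eq:redbalance}
 \Ical(s')+\Diss(\Sd;[s,s'])\le\Ical(s)+\int_s^{s'}\Pi(\psi,P)\,\dot\psi\dd\sigma .
\end{equation}
Equality holds if $P(s)$ is stable at time $\psi(s)$.
\end{proposition}

\begin{proof}
\textit{Step 1: The upper estimate.} Choose $s_n\to s$ and $s_n'\to s'$ as in~\eqref{eq:sn}, with $s_n=0$ if $s=0$, and apply Proposition~\ref{prop:discrete}\,(ii). The energies converge by Proposition~\ref{prop:stab} and the choice of $P_{-1}^n$. The dissipation is lower semicontinuous by Lemma~\ref{lem:recovery}\,(iii), and the endpoints cause no error because the dissipation rates are bounded.

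On the compact metric space $[0,T]\times\Zcal_K$, the bounded upper semicontinuous function $\Pi$ is a decreasing limit of continuous functions $\Pi_j$. Since $0\le\dot\psi_n\to\dot\psi$ weakly* in $L^\infty$,
\[ \limsup_n\int_{s_n}^{s_n'}\Pi(\psi_n,P_n)\dot\psi_n\dd\sigma\le\int_s^{s'}\Pi_j(\psi,P)\dot\psi\dd\sigma . \]
Letting $j\to\infty$ gives~\eqref{eq:redbalance}.

\step{Step 2: The lower estimate.} Assume that $P(s)$ is stable at time $\psi(s)$. If $\psi(s)=\psi(s')$, test its stability with the restriction of $\Sd$ to $[s,s']$, which is admissible by (P). This gives the reverse of~\eqref{eq:redbalance}.

Otherwise, for $t\in(0,T]$ put $\varsigma(t):=\min\psi^{-1}(t)\in\Sigma$ and $p(t):=\Pi(t,P(\varsigma(t)))$. The function $p$ is bounded and Borel. All but countably many level sets of $\psi$ are single points, and $\dot\psi=0$ a.e.\ on the others. Hence the integral in~\eqref{eq:redbalance} equals $\int_{\psi(s)}^{\psi(s')}p\dd t$.

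Take a fine partition $\psi(s)=\tau_0<\dots<\tau_J=\psi(s')$, and put $\sigma_0:=s$ and $\sigma_j:=\varsigma(\tau_j)$ for $j\ge1$. Test the stability of $P(\sigma_{j-1})$ with the restriction of $\Sd$ to $[\sigma_{j-1},\sigma_j]$, and use~\eqref{eq:semiconcave}. With $h_j:=\tau_j-\tau_{j-1}$, we obtain
\[ \Ical(\sigma_{j-1})\le\Ical(\sigma_j)+\Diss(\Sd;[\sigma_{j-1},\sigma_j])-h_j\,p(\tau_j)+Ch_j^2 . \]
In the same way, $\Ical(\sigma_J)\le\Ical(s')+\Diss(\Sd;[\sigma_J,s'])$. Summation gives
\[ \Ical(s')+\Diss(\Sd;[s,s'])\ge\Ical(s)+\sum_jh_j\,p(\tau_j)-C\max_jh_j . \]
As interior partition points take the points of the grid $m^{-1}(\theta+\Z)$. The average of $\sum_jh_jp(\tau_j)$ over $\theta\in(0,1)$ is $\int_{\psi(s)}^{\psi(s')}p\dd t+O(1/m)$. Choose $\theta$ for which the sum is at least its average, and let $m\to\infty$. This proves the reverse of~\eqref{eq:redbalance}.
\end{proof}

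\subsection{Proof of Theorem~\ref{thm:main}}
For each $s$, use Lemma~\ref{lem:energy}\,(iv) to choose a minimizer $y(s)$ of $\Ecal(\psi(s),\cdot,P(s))$ with
\[ \partial_t\Ecal(\psi(s),y(s),P(s))=\Pi(\psi(s),P(s)). \]
The right-hand side is a bounded Borel function of $s$, and $\Ecal(s)=\Ical(s)$. Condition (P) and the bound on the dissipation were shown above. Proposition~\ref{prop:stab} gives (S) and the bound by $\gamma_*$. Proposition~\ref{prop:balance} gives (E) and the assertions for $s=0$. \qed

\subsection{Proof of Corollary~\ref{cor:schmid}}
Let $s\in\Sigma$ and let $A\colon\T\to\slt$ be smooth. Then $\hat P(\theta):=\exp(\theta\eps A)P(s)$, $\hat w:=0$, $\hat L:=\eps A$ define a slip trajectory with dissipation $\eps\int_\T R(A)\dd\mu$. Since $\Ical(0,P(s))\le\gamma_*<\gamma$, it belongs to $\Slip_\gamma(P(s))$ for small $\eps>0$.

Replacing $P$ by $BP$, with $\det B=1$, leaves $\mu$ unchanged. It turns $E$ into $EB^{-1}$ and $G$ into $(BG+\operatorname{Curl}B)B^T$. Use $y(s)$ as a competitor in $\Ical(\psi(s),\hat P(1))$, divide the stability inequality by $\eps$, and let $\eps\to0$. Differentiation under the integral is justified by (A2) and (A3). We find that the right-hand side of the identity in Corollary~\ref{cor:schmid}, which is linear in $A$, is at most $\int_\T R(A)\dd\mu$. It thus extends to a bounded functional on $L^1(\mu;\slt)$ and is represented by some $\Xi\in L^\infty$. The same inequality gives $\Xi(x):A\le R(A)$ for all $A\in\slt$ and a.e.\ $x$, that is, $\Xi\in\partial R(0)$. \qed

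\end{document}
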